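\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\nbr}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\sbb}{\mathbf{s}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\betab}{\boldsymbol{\beta}}
\newcommand{\gammab}{\boldsymbol{\gamma}}

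\title{A Short Proof of the $O(nd\Qcal/\sqrt{\epsilon})$ Bound\\
for Minimum Enclosing Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Minimum Enclosing Ball (MEB) problem asks for the smallest ball
around $n$ given points of $\RR^d$. Saha, Vishwanathan and Zhang
announced that, for points of norm at most $\Qcal$, an enclosing ball
with squared radius within $\epsilon$ of the optimum can be found in
$O(nd\Qcal/\sqrt\epsilon)$ time. We prove this bound for a Las Vegas
algorithm which examines one random point per step. The analysis takes
about a page and uses no smoothing, no duality theorem and no
projection onto the simplex. A change of algorithm is necessary: the
original deterministic method needs a number of iterations that grows
with $n$, and its known deterministic repairs lose a factor
$\sqrt{\log n}$. We also give a brief proof of the duality gap theorem
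for the original method, with the original constant.
\end{abstract}

\section{Introduction}

Let $S=\{\xb_1,\dots,\xb_n\}$ be points of $\RR^d$ of norm at most
$\Qcal$, and let $R^*$ be the radius of their minimum enclosing ball
(MEB). Computing this ball is a basic task in computational geometry
and in the training of support vector machines. The exact methods of
\citet{Meg84} and \citet{Welzl91} are linear in $n$ but at least
exponential in $d$, so in high dimension one settles for an
approximation. Greedy coreset methods reach \textbf{multiplicative}
error $\epsilon$ in $O(nd/\epsilon)$ time
\citep{Panigrahy04,Clarkson08,Yildirim08}.

\citet{SVZ09} improved the dependence on $\epsilon$ by means of the
excessive gap technique of \citet{Nesterov05}. They prove that $k$
iterations, each of cost $O(nd)$, leave a duality gap of at most
$3L/((k+1)(k+2))$, where $L$ is twice the squared spectral norm of the
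data matrix. They then put $L=2\Qcal^2$ and obtain their main result:
\textbf{additive} error $\epsilon$ in the squared radius in
$O(nd\Qcal/\sqrt\epsilon)$ time. This substitution is not valid, since
$L$ can equal $2n\Qcal^2$. The conference version \citep{SVZ11}
contains two algorithms, whose worst case times for multiplicative
error $\epsilon$ are $O(n^{3/2}d/\sqrt\epsilon)$ and
$O(nd\sqrt{\log n}/\sqrt\epsilon)$, as \citet{ALY16} point out. The
simplest earlier analysis we know of is that of
\citet[Appendix~D]{ALY16}, who recover the second bound by smooth
convex optimization. Several randomized algorithms are faster in many
parameter ranges, but have logarithmic factors and much longer proofs
\citep{CHW12,ALY16,CJJS24}.

We prove the bound $O(nd\Qcal/\sqrt\epsilon)$ with no extra factor.
Our algorithm is randomized. Its answer is always correct and comes
with a dual certificate, and the bound is on its expected running
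time. We do not obtain this bound deterministically, and we know of no
valid proof that does. The argument bounds the minimum of one
quadratic function from below and from above. It needs only the
centroid identity \eqref{eq:centroid} and the orthogonality of
martingale increments. Fenchel duality, the prox-function, the
accelerated step size schedule and the quadratic programming
subroutine all disappear, and no convergence theorem is quoted in
their place.

The ingredients have precedents. Our inner loop adapts the coordinate
method of \citet{SLWD22} for linear equality constraints, whose
complexity already depends on the largest row norm instead of the
spectral norm; see also \citet{CERS18}. The quadratic is an estimate
function in the sense of \citet{Nesterov04}. An auxiliary martingale
is the usual way to treat a maximum inside an expectation
\citep{NJLS09,AFC22}, and restarting with rounds of doubling length is
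also standard \citep{JN14}. Our contribution is to apply such a loop
directly to the ball constraints, with the squared radius as a
variable. Each step then computes a centroid, and a single evaluation
of the quadratic yields both the certificate and the contraction
needed to restart.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:meb}
presents the algorithm and the main theorem. Section~\ref{sec:det},
which the main theorem does not use, treats the deterministic method
of \citet{SVZ09}. Section~\ref{sec:concl} lists open questions. The
two deferred proofs are in Appendices~\ref{app:round}
and~\ref{app:det}.

\section{Definitions and Preliminaries}
\label{sec:prelim}

Vectors are set in bold, $\nbr{\cdot}$ is the Euclidean norm, $\eb_i$
is the $i$-th unit vector, and $\Delta_n$ is the set of probability
vectors in $\RR^n$. We write $|\mb|=\sum_i m_i$. Running times count
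arithmetic operations and uniform draws from $\{1,\dots,n\}$.

For a center $\cb\in\RR^d$, let $\rb(\cb)\in\RR^n$ have the entries
$r_i(\cb)=\nbr{\xb_i-\cb}^2$. For $\ub\in\Delta_n$ put
\[
 J(\cb)=\max_i r_i(\cb),\qquad
 \cb(\ub)=\sum_i u_i\xb_i,\qquad
 D(\ub)=\inner{\ub}{\rb(\cb(\ub))}.
\]
Thus $J(\cb)$ is the squared radius of the smallest enclosing ball
centered at $\cb$, while $\cb(\ub)$ and $D(\ub)$ are the centroid and
the variance of the weighted points. Expanding the squares around
$\cb(\ub)$ gives the \emph{centroid identity}
\begin{equation}\label{eq:centroid}
 D(\ub)+\nbr{\cb-\cb(\ub)}^2=\inner{\ub}{\rb(\cb)}\le J(\cb).
\end{equation}
In particular $0\le D(\ub)\le {R^*}^2\le J(\cb)$. So a \emph{duality
gap} $J(\cb)-D(\ub)\le\epsilon$ certifies that
$J(\cb)\le{R^*}^2+\epsilon$. The gap can be evaluated in $O(nd)$ time.

\section{Minimum Enclosing Ball}
\label{sec:meb}

\subsection{Formulation as an Optimization Problem}

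Rescale the points so that $\Qcal=1/2$. Any two points of $\conv(S)$
are then at distance at most $1$. With $\rho$ standing for the squared
radius, the problem is
\[
 \min_{\cb,\rho}\ \rho\qquad\text{s.t.}\qquad
 g_i(\cb,\rho):=\nbr{\xb_i-\cb}^2-\rho\le0\quad\text{for all }i.
\]
Algorithm~\ref{alg:round} improves a given center $\ab$. It places a
unit mass at $\ab$ and a mass $m_i$, growing at rate $z_i$, at each
$\xb_i$. The trial ball is centered at the centroid of these masses.
Its squared radius falls with time and rises with the total mass. If a
sampled point lies outside the trial ball, its mass and its rate are
raised. Otherwise both are lowered, but the rate is never made
negative.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\textsc{Round}(\ab,K)$}\label{alg:round}
\KwIn{A center $\ab\in\conv(S)$ and an integer $K\ge1$.}
$T\gets nK$, \ $\mb\gets\mathbf 0$, \ $\zb\gets\mathbf 0$.\;
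\For{$t=1,\dots,T$}{
 $\mb\gets\mb+\zb/n$.\label{ln:drift}\;
 $\displaystyle\cb_t\gets\frac{\ab+\sum_j m_j\xb_j}{1+|\mb|}$, \quad
 $\displaystyle\rho_t\gets J(\ab)+\frac{|\mb|}{2}-\frac{9t}{T}$.
 \label{ln:ball}\;
 Draw $i_t$ uniformly from $\{1,\dots,n\}$ and set
 $\delta_t\gets\max\{\frac16 g_{i_t}(\cb_t,\rho_t),\,-z_{i_t}\}$.
 \label{ln:delta}\;
 Add $\delta_t$ to both $m_{i_t}$ and $z_{i_t}$.\label{ln:kick}\;
}
\Return $\bar\cb=\frac1T\sum_t\cb_t$ and a vector $\ub\in\Delta_n$
with $\mb=|\mb|\,\ub$.\;
\end{algorithm}

Line~\ref{ln:delta} keeps $\zb\ge\mathbf 0$, so the entries of
$\mb-\zb$ never decrease. Hence $\mb\ge\mathbf 0$ throughout, and
$\bar\cb$ and all the $\cb_t$ lie in $\conv(S)$. The full algorithm
runs rounds of doubling length:
\[
 \ab_0=\xb_1,\qquad
 (\ab_k,\ub_k)=\textsc{Round}(\ab_{k-1},2^k)\quad(k\ge1).
\]
We state its guarantee in the original scale.

\begin{theorem}[Duality gap]\label{thm:main}
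For each $k\ge1$, the pair $(\ab_k,\ub_k)$ is computed in $O(nd\,2^k)$
time and satisfies
\[
 \EE\,[J(\ab_k)-D(\ub_k)]\le\frac{1600\,\Qcal^2}{4^k}.
\]
Consequently, for $0<\epsilon\le\Qcal^2$, a pair with duality gap at
most $\epsilon$, and hence an enclosing ball of radius $R$ with
$R^2\le{R^*}^2+\epsilon$, can be found in expected time
$O(nd\Qcal/\sqrt\epsilon)$.
\end{theorem}

For $\epsilon>\Qcal^2$, the ball of radius $\Qcal$ about the origin is
already accurate enough. Theorem~\ref{thm:main} rests on the following
estimate, which is proved in Appendix~\ref{app:round}.

\begin{theorem}[One round]\label{thm:round}
If $\Qcal=1/2$, the output of $\textsc{Round}(\ab,K)$ satisfies
\[
 \EE\,[J(\bar\cb)-D(\ub)]\le
 \frac{J(\ab)-{R^*}^2}{8}+\frac{200}{K^2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Qcal=1/2$. The bound $\EE J(\ab_k)-{R^*}^2\le400/4^k$ holds for
$k=0$. If it holds for $k-1$, then Theorem~\ref{thm:round} bounds the
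expected gap after round $k$ by $200/4^k+200/4^k$. Since
$D(\ub_k)\le{R^*}^2$, the bound holds for $k$ as well. This proves the
displayed inequality.

To run a round, compute $J(\ab)$ once, and maintain only $\zb$ and the
four sums $|\mb|$, $|\zb|$, $\sum_j m_j\xb_j$ and $\sum_j z_j\xb_j$.
Lines \ref{ln:drift}--\ref{ln:kick} then take $O(d)$ time. The final
mass vector is $\sum_t(1+\frac{T-t}{n})\,\delta_t\eb_{i_t}$, which is
accumulated in $O(1)$ time per step. So a round costs $O(ndK)$, and
the first $k$ rounds cost $O(nd\,2^k)$.

Finally, take the least $k$ with $4^k\ge3200\,\Qcal^2/\epsilon$. By
Markov's inequality the gap is at most $\epsilon$ with probability at
least $1/2$. Evaluate the gap, and start afresh if it is too large.
The expected number of attempts is at most two.
\end{proof}

\subsection{Multiplicative versus Additive Approximation}

Move the origin to $\xb_1$, as in \citet{ALY16}, and take
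$\Qcal=\max_i\nbr{\xb_i}\le2R^*$. For $0<\epsilon_M\le1$, apply
Theorem~\ref{thm:main} with $\epsilon=\epsilon_M\Qcal^2/4$. This gives
an enclosing ball with $R^2\le(1+\epsilon_M){R^*}^2$ in expected time
$O(nd/\sqrt{\epsilon_M})$, whatever the position and scale of $S$.

\section{The Excessive Gap Algorithm}
\label{sec:det}

Let $L=2\max_{\nbr{\vb}=1}\nbr{\sum_i v_i\xb_i}^2$, which we assume to
be positive, and let $\Pi$ be the Euclidean projection onto
$\Delta_n$. Put
\[
 \ub_0=\Bigl(\frac1n,\dots,\frac1n\Bigr),\quad
 \tau_k=\frac{2}{k+3},\quad
 \mu_k=\frac{6L}{(k+1)(k+2)},\quad
 V(\betab)=\Pi\Bigl(\betab+\frac{\rb(\cb(\betab))}{L}\Bigr).
\]
Adding a multiple of $\mathbf 1=(1,\dots,1)$ to a vector does not
change its projection. The method of \citet{SVZ09} can therefore be
written as $\cb_1=\cb(\ub_0)$, $\ub_1=V(\ub_0)$, and
\begin{align*}
 \gammab_k&=\Pi\bigl(\ub_0+\rb(\cb_k)/\mu_k\bigr), &
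 \betab_k&=(1-\tau_k)\ub_k+\tau_k\gammab_k,\\
 \cb_{k+1}&=(1-\tau_k)\cb_k+\tau_k\cb(\betab_k), &
 \ub_{k+1}&=V(\betab_k).
\end{align*}
The map $\Pi$ can be evaluated exactly in $O(n)$ time
\citep{ParKov90}, so an iteration costs $O(nd)$.

\begin{theorem}[\citealp{SVZ09}]\label{thm:det}
These iterates satisfy $J(\cb_k)-D(\ub_k)\le\dfrac{3L}{(k+1)(k+2)}$
for all $k\ge1$.
\end{theorem}

Appendix~\ref{app:det} derives this from \eqref{eq:centroid}.

The constant $L$ cannot be replaced by $2\Qcal^2$. On the real line,
take $x_1=\dots=x_{n-1}=1$ and $x_n=-1$, so that $\Qcal=R^*=1$ and
$L=2n$. Then $c_1=1-2/n$, and the first gap is at least
$(2-2/n)^2-1$. For $n\ge4$ this exceeds the value $1$ which the
replacement would give. Later iterates do no better. Here
$\rb(c)=(1-c)^2\mathbf 1+4c\,\eb_n$ with $|c|\le1$, and $\Pi$ is
nonexpansive, so $\nbr{\gammab_k-\ub_0}\le4/\mu_k$ and
$\nbr{V(\betab)-\betab}\le4/L$. For fixed $k$, all the weight vectors
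up to iteration $k$ thus give weight $O(1/n)$ to $x_n$. As
$n\to\infty$ we get $c_k\to1$ and $J(c_k)\to4$. Hence the number of
iterations that this method needs is not bounded by any function of
$\Qcal$ and $\epsilon$.

\section{Conclusions and Future Work}
\label{sec:concl}

When only one mass is corrected at a time, the error of a step is
governed by the distance from one point to the current center. This is
why the spectral norm never enters Theorem~\ref{thm:main}, and why no
entropy term is needed to avoid it. We have not optimized the
constants. We leave open whether a deterministic algorithm can attain
$O(nd\Qcal/\sqrt\epsilon)$, and whether the points may be visited in a
random order instead of being sampled independently.

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:round}}
\label{app:round}

Let $\mb_t$ and $\zb_t$ be the vectors at the end of step $t$. Put
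$\gb=(g_1,\dots,g_n)$, $\gb_t=\gb(\cb_t,\rho_t)$ and
$\bar\rho=\frac1T\sum_t\rho_t$. Write $\EE_t$ for the expectation over
$i_t$ given the earlier draws, which determine $\cb_t$ and $\rho_t$.
Define
\[
 \Phi_t(\cb,\rho)=\nbr{\cb-\ab}^2+(\rho-J(\ab))^2+\frac{18t}{T}\rho
 +\inner{\mb_t}{\gb(\cb,\rho)},\qquad
 \phi_t=\min_{\cb\in\RR^d,\,\rho\in\RR}\Phi_t(\cb,\rho).
\]
Then $\phi_0=0$. Since $\mb_t\ge\mathbf 0$, each $\Phi_t$ is a
quadratic with Hessian at least $2I$, so
$\phi_t\ge\Phi_t-\frac14\nbr{\nabla\Phi_t}^2$ at every point.

\paragraph{Upper bound on $\phi_T$.}
Evaluate $\Phi_T$ at $(\cb(\ub),D(\ub))$. The last term vanishes
because $\mb_T=|\mb_T|\,\ub$. By \eqref{eq:centroid} we have
$\nbr{\cb(\ub)-\ab}^2\le J(\ab)-D(\ub)\le1$, so each of the first two
terms is at most $J(\ab)-D(\ub)$. Hence
\begin{equation}\label{eq:upper}
 \phi_T\le2J(\ab)+16D(\ub).
\end{equation}

\paragraph{Lower bound on $\phi_T$.}
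Line~\ref{ln:ball} uses the masses $\mb_t-\delta_t\eb_{i_t}$, and its
formulas say that the gradient of $\Phi_t-\delta_tg_{i_t}$ vanishes at
$(\cb_t,\rho_t)$. At that point, therefore,
$\nbr{\nabla\Phi_t}^2=\delta_t^2(4\nbr{\xb_{i_t}-\cb_t}^2+1)
\le5\delta_t^2$. As $\mb_t-\mb_{t-1}=\zb_{t-1}/n+\delta_t\eb_{i_t}$,
we get
\[
 \phi_t\ge\Phi_t(\cb_t,\rho_t)-\frac54\delta_t^2
 \ge\phi_{t-1}+\frac{18}{T}\rho_t
 +\Bigl[\frac1n\inner{\zb_{t-1}}{\gb_t}+\delta_tg_{t,i_t}\Bigr]
 -\frac54\delta_t^2 .
\]
Because $i_t$ is uniform, the bracket has the same conditional
expectation as
$(z_{t-1,i_t}+\delta_t)g_{t,i_t}=z_{t,i_t}g_{t,i_t}$. By
line~\ref{ln:delta}, either $g_{t,i_t}=6\delta_t$ or $z_{t,i_t}=0$. In
both cases
\[
 z_{t,i_t}g_{t,i_t}=6z_{t,i_t}\delta_t
 =3\bigl(\nbr{\zb_t}^2-\nbr{\zb_{t-1}}^2+\delta_t^2\bigr).
\]
Taking expectations and summing over $t$ gives
\begin{equation}\label{eq:lower}
 \EE\,\phi_T\ge
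 \EE\Bigl[18\bar\rho+3\nbr{\zb_T}^2+\frac74\sum_t\delta_t^2\Bigr].
\end{equation}

\paragraph{The radius at the average center.}
Let $\sbb=\sum_t\EE_t[\zb_t-\zb_{t-1}]$. For every $j$,
line~\ref{ln:delta} and the convexity of $g_j$ give
\[
 s_j\ge\frac{1}{6n}\sum_t g_{t,j}
 \ge\frac K6\bigl(\nbr{\xb_j-\bar\cb}^2-\bar\rho\bigr).
\]
Thus $J(\bar\cb)\le\bar\rho+6\nbr{\sbb}/K$, and so
\begin{equation}\label{eq:radius}
 18J(\bar\cb)\le18\bar\rho+\nbr{\sbb}^2+\frac{54^2}{K^2}
 \le18\bar\rho+3\nbr{\zb_T}^2+\frac32\nbr{\zb_T-\sbb}^2
 +\frac{54^2}{K^2}.
\end{equation}
The vector $\zb_T-\sbb$ is the sum of the martingale increments
$\delta_t\eb_{i_t}-\EE_t[\delta_t\eb_{i_t}]$. These are orthogonal in
$L^2$, and a variance is at most a second moment, so
$\EE\nbr{\zb_T-\sbb}^2\le\EE\sum_t\delta_t^2$. Now \eqref{eq:radius},
\eqref{eq:lower} and \eqref{eq:upper} yield
\[
 2{R^*}^2+16\,\EE J(\bar\cb)\le18\,\EE J(\bar\cb)
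 \le\EE\,\phi_T+\frac{54^2}{K^2}
 \le2J(\ab)+16\,\EE D(\ub)+\frac{54^2}{K^2}.
\]
Divide by $16$ and note that $54^2/16<200$. \qed

\section{Proof of Theorem~\ref{thm:det}}
\label{app:det}

This is the induction of \citet{Nesterov05} and \citet{SVZ09},
shortened by using the centroid identity in place of gradients and
conjugates. For $\betab,\vb\in\Delta_n$ we have
\begin{equation}\label{eq:V}
 \inner{\vb}{\rb(\cb(\betab))}-\frac L2\nbr{\vb-\betab}^2
 \le D(V(\betab)).
\end{equation}
Indeed, the left side is largest at $\vb=V(\betab)$, and it is always
at most $D(\vb)$ by \eqref{eq:centroid} and the definition of $L$.

Let $F_k(\ub)=\inner{\ub}{\rb(\cb_k)}-\frac{\mu_k}2\nbr{\ub-\ub_0}^2$.
We claim that $F_k\le D(\ub_k)$ on $\Delta_n$. Taking $\ub=\eb_j$ for
a point $\xb_j$ farthest from $\cb_k$ then gives
$J(\cb_k)-D(\ub_k)\le\mu_k/2$, which is the theorem.

For $k=1$ the claim is \eqref{eq:V} with $\betab=\ub_0$. Assume it for
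$k$, and put $\pb=\cb(\betab_k)$. The function $F_k$ is
$\mu_k$-strongly concave, its maximizer on $\Delta_n$ is $\gammab_k$,
and $F_k(\gammab_k)\le D(\ub_k)\le\inner{\ub_k}{\rb(\pb)}$. Given
$\ub\in\Delta_n$, let $\vb=(1-\tau_k)\ub_k+\tau_k\ub$, so that
$\vb-\betab_k=\tau_k(\ub-\gammab_k)$. Using the convexity of each
$r_i$ and $\mu_{k+1}=(1-\tau_k)\mu_k\ge L\tau_k^2$, we obtain
\begin{align*}
 F_{k+1}(\ub)
 &\le(1-\tau_k)F_k(\ub)+\tau_k\inner{\ub}{\rb(\pb)}\\
 &\le\inner{\vb}{\rb(\pb)}-\frac{\mu_{k+1}}2\nbr{\ub-\gammab_k}^2
 \le\inner{\vb}{\rb(\pb)}-\frac L2\nbr{\vb-\betab_k}^2 .
\end{align*}
By \eqref{eq:V}, the last expression is at most $D(\ub_{k+1})$. \qed

\end{document}
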